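\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbT}{{\partial\mathbb{D}}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calT}{{\mathcal T}}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Nikishin systems via trigonometric interpolation]{Nikishin systems on the unit circle via trigonometric interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kozhan's theorem that a Nikishin system on the unit circle is AT, and hence normal, at every multi-index whose components are non-increasing and share the same parity. The proof counts zeros with the help of the Lagrange interpolation formula and evaluates no determinants. One computation covers odd and even indices, as well as touching arcs.

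We also recover the normality of all same-parity indices for two measures, and show by an example that the parity assumption cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

A measure with infinite support on the real line $\bbR$ or on the unit circle $\bbT$ has exactly one monic orthogonal polynomial of each degree, because its moment matrices are definite. \textit{Multiple orthogonal polynomials} divide their orthogonality conditions among several measures $\mu_1,\ldots,\mu_r$, with $n_j$ conditions assigned to $\mu_j$. The moment matrix can then be singular. The multi-index $\bm{n}=(n_1,\ldots,n_r)$ is called \textit{normal} when it is not. See~\cite{bookNS} for the theory on $\bbR$ and~\cite{OPUC1} for the case of one measure on $\bbT$.

The systems of Nikishin~\cite{Nik80} are built from iterated Cauchy transforms and are a basic source of normal indices on $\bbR$. Nikishin treated the step-line. Driver and Stahl~\cite{DriSta94} covered a larger class that contains all non-increasing indices, and Fidalgo and L\'opez~\cite{FidLop11,FidLop11b} eventually reached every index.

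On the circle, multiple orthogonality was first considered by M\'inguez and Van Assche~\cite{MOPUC1}. Kozhan and Vaktn\"as~\cite{KVMLOPUC} proposed a Laurent version and proved normality for AT systems. Kozhan~\cite{KNik} then defined Nikishin systems on $\bbT$ and showed that they are AT at $\bm{n}$ whenever
\begin{equation}\label{eq:index}
 n_1\ge n_2\ge\ldots\ge n_r \qquad\text{and}\qquad n_1\equiv n_2\equiv\ldots\equiv n_r \pmod 2 .
\end{equation}
His proof, written out for odd components, reduces the Chebyshev determinant by row operations and turns it into a multiple integral by a generalized Andreief identity. It then evaluates a Cauchy--Vandermonde determinant and follows the complex phase through an induction. Normality comes from~\cite{KVMLOPUC}, by another application of the Andreief identity.

The purpose of this paper is to prove that theorem by simpler means, see Section~\ref{ss:Nikishin}. The induction step is the single identity~\eqref{eq:key}: a finite sum of values of a linear form equals an integral whose integrand has one sign. We need only Lagrange interpolation and the fact that a trigonometric polynomial can be given prescribed sign changes. The latter fact also yields normality, so the proof relies on no result from the papers above.

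The plan of the proof is borrowed from the real line. There, passing from a linear form to a shorter one and counting sign changes is a classical method that goes back to~\cite{Nik80}. The closest version is that of Fidalgo and L\'opez~\cite[Lemmas~2.1 and~2.2]{FidLop11b}, which uses a contour integral. The sum in~\eqref{eq:key} is a periodic counterpart of the sum of its residues. Zero counting has also been applied to AT systems on the circle, see~\cite{Mil,KVZeros}. Our contribution is to make this method work for the Carath\'eodory kernel. The point is that condition~\eqref{eq:index} places all the products $qp_j$ in~\eqref{eq:degree} in one space of trigonometric polynomials, where a single cotangent expansion applies whatever the parity.

In Section~\ref{ss:r=2} we deduce the second result of~\cite{KNik} on the circle, which removes the ordering of the components when $r=2$.

\section{Preliminaries}
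\subsection{Notation}
\hfill\\

We write $\bbD$ for the open unit disc, $\bbN=\{0,1,2,\ldots\}$, and $|\bm{n}|=n_1+\ldots+n_r$ for $\bm{n}\in\bbN^r$. The interior of an interval or an arc $S$ is $\mathring{S}$.

An arc is a set $\Gamma=\{e^{i\theta}:\theta\in I\}$, where $I$ is a closed interval of length strictly between $0$ and $2\pi$. Functions and measures on $\Gamma$ are identified with those on $I$, and $z^k$ means $e^{ik\theta}$, $\theta\in I$, for half-integer $k$ as well. Let $\calM(I)$ be the class of finite Borel measures on $I$ that have constant sign and infinite support.

The Carath\'eodory function of a finite real measure $\nu$ on $\Gamma$ is
\[
 F_\nu(z)=\int\frac{e^{it}+z}{e^{it}-z}\,d\nu(t),
 \qquad\text{so that}\qquad
 iF_\nu(e^{i\theta})=\int\cot\frac{t-\theta}{2}\,d\nu(t).
\]

\subsection{Basics of trigonometric polynomials}
\hfill\\

For $n\in\bbN$ consider the set of $n$ frequencies
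\[
 K_n=\{-\tfrac{n-1}{2},-\tfrac{n-3}{2},\ldots,\tfrac{n-1}{2}\}.
\]
Let $\calT_n$ consist of the real-valued functions in the complex span of $e^{ik\theta}$, $k\in K_n$. In particular, $\calT_0=\{0\}$, and $\calT_2$ contains $\sin\frac{\theta-a}{2}$ and $\cos\frac{\theta-a}{2}$ for all $a\in\bbR$. These spaces have the following properties.
\begin{enumerate}[({T}1)]
\item A real basis of $\calT_n$ is a complex basis of that span, since $K_n=-K_n$.
\item A nonzero $p\in\calT_n$ has fewer than $n$ zeros in any interval of length less than $2\pi$, since $e^{i(n-1)\theta/2}p(\theta)$ is a polynomial in $e^{i\theta}$ of degree less than $n$.
\item $\calT_n\subseteq\calT_{n+2}$, and $\calT_m\calT_n\subseteq\calT_{m+n-1}$ for $m\ge1$.
\end{enumerate}

\subsection{Two lemmas}
\hfill\\

Both facts below are classical. The first is a partial fraction expansion of the kind that goes back to Hermite, see~\cite{Joh}.

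\begin{lemma}\label{lem:cot}
Let $N\ge2$ and $\theta_1<\ldots<\theta_N<\theta_1+2\pi$. Put
\[
 Q(t)=\prod_{l=1}^N\sin\frac{t-\theta_l}{2},\qquad
 c_k=\prod_{l\ne k}\Big(\sin\frac{\theta_k-\theta_l}{2}\Big)^{-1}.
\]
If $h\in\calT_{N-1}$ and $Q(t)\ne0$, then
\begin{equation}\label{eq:cot}
 \sum_{k=1}^N c_kh(\theta_k)=0,
 \qquad
 \sum_{k=1}^N c_kh(\theta_k)\cot\frac{t-\theta_k}{2}=\frac{h(t)}{Q(t)}.
\end{equation}
\end{lemma}
\begin{proof}
Every $u\in\calT_N$ satisfies Lagrange's formula
\[
 u(t)=\sum_{k=1}^N c_ku(\theta_k)\,\frac{Q(t)}{\sin\frac{t-\theta_k}{2}},
\]
because both sides belong to $\calT_N$ and agree at the $N$ nodes. Fix $t$ and apply it to $u(\theta)=h(\theta)\sin\frac{t-\theta}{2}$ and to $u(\theta)=h(\theta)\cos\frac{t-\theta}{2}$.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $g$ be a continuous real function with fewer than $M$ zeros on an interval $J$ of length less than $2\pi$. Then there is $q\in\calT_M$ such that $qg\ge0$ on $J$, with equality at only finitely many points.
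\end{lemma}
\begin{proof}
List the interior points at which $g$ changes sign. Complete the list to $t_1,\ldots,t_{M-1}$ by repeating the left endpoint of $J$. On $J$ the function $\sin\frac{t-t_l}{2}$ has the sign of $t-t_l$, so one of $q(t)=\pm\prod_{l=1}^{M-1}\sin\frac{t-t_l}{2}$ works.
\end{proof}

\section{Laurent multiple orthogonality on the unit circle}
\subsection{Definitions}
\hfill\\

Let $\bm{\mu}=(\mu_1,\ldots,\mu_r)$ be finite real measures on a common arc, parametrized by $I$. The next two definitions come from~\cite{KVMLOPUC}.

\begin{definition}
An index $\bm{n}\in\bbN^r$ with $|\bm{n}|=N$ is $\phi$-normal for $\bm{\mu}$ if exactly one function
\[
 \phi_{\bm{n}}(z)=z^{N/2}+\kappa_{N/2-1}z^{N/2-1}+\ldots+\kappa_{-N/2}z^{-N/2}
\]
satisfies, for all $j=1,\ldots,r$,
\begin{equation}\label{eq:ortho}
 \int\phi_{\bm{n}}(z)z^{-k}\,d\mu_j(z)=0,\qquad k=-\tfrac{n_j}{2},-\tfrac{n_j}{2}+1,\ldots,\tfrac{n_j}{2}-1.
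\end{equation}
\end{definition}

\begin{definition}
Let $d\mu_j=w_j\,d\sigma$, where $\sigma\in\calM(I)$ is carried by an interval $J\subseteq I$, and the $w_j$ are real and continuous on $J$. The system $\bm{\mu}$ is AT on $J$ at $\bm{n}$ if the $|\bm{n}|$ functions
\[
 e^{ik\theta}w_j(\theta),\qquad k\in K_{n_j},\quad j=1,\ldots,r,
\]
form a Chebyshev system on $J$. That is, the matrix of their values at any $|\bm{n}|$ distinct points of $J$ is invertible.
\end{definition}

\subsection{AT systems and linear forms}
\hfill\\

By (T1), the exponentials in the last definition can be replaced by real bases of the spaces $\calT_{n_j}$. So $\bm{\mu}$ is AT on $J$ at $\bm{n}$ if and only if every linear form
\begin{equation}\label{eq:form}
 f=p_1w_1+\ldots+p_rw_r,\qquad p_j\in\calT_{n_j}\text{ not all zero},
\end{equation}
has fewer than $|\bm{n}|$ zeros in $J$.

The following theorem is from~\cite{KVMLOPUC}. We prove it by the usual sign-change argument.

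\begin{theorem}\label{thm:AT}
An index at which $\bm{\mu}$ is AT is $\phi$-normal for $\bm{\mu}$.
\end{theorem}
\begin{proof}
Let $N=|\bm{n}|$. The relations~\eqref{eq:ortho} form a square linear system for the coefficients $\kappa_l$, with entries $\int z^{l+1/2}z^{-k-1/2}d\mu_j$. Here $l+\frac12$ runs through $K_N$ and $-k-\frac12$ runs through $K_{n_j}$. By (T1), the system is invertible if and only if the pairing
\begin{equation}\label{eq:pairing}
 \int q\,(p_1w_1+\ldots+p_rw_r)\,d\sigma,\qquad q\in\calT_N,\quad p_j\in\calT_{n_j},
\end{equation}
is nondegenerate. Given $f$ as in~\eqref{eq:form}, Lemma~\ref{lem:sign} provides $q\in\calT_N$ such that $qf\ge0$, with finitely many zeros. Since $\sigma$ has constant sign and infinite support, $\int qf\,d\sigma\ne0$.
\end{proof}

\subsection{Nikishin systems: normality of non-increasing indices of one parity}\label{ss:Nikishin}
\hfill\\

We state the definition of~\cite{KNik} in terms of angles. Take arcs $\Gamma_1,\ldots,\Gamma_r$, parametrized by $I_1,\ldots,I_r$, such that $\mathring{\Gamma}_j\cap\mathring{\Gamma}_{j+1}=\varnothing$ for $j<r$. Take measures $\sigma_j\in\calM(I_j)$. Set $w_{j,j}=1$ and
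\begin{equation}\label{eq:weights}
 w_{j,k}(\theta)=\int_{I_{j+1}}\cot\frac{t-\theta}{2}\;w_{j+1,k}(t)\,d\sigma_{j+1}(t),
 \qquad \theta\in I_j,\quad j<k\le r.
\end{equation}
Thus $w_{j,k}=iF_\nu$ with $d\nu=w_{j+1,k}\,d\sigma_{j+1}$. As in~\cite{KNik}, we assume that all these measures exist and are finite: the integral~\eqref{eq:weights} converges absolutely for $\sigma_j$-a.e.\ $\theta$, and $w_{j,k}\in L^1(\sigma_j)$. This is automatic if consecutive arcs are disjoint.

\begin{definition}
The Nikishin system $\calN(\sigma_1,\ldots,\sigma_r)$ on the unit circle consists of the measures $d\mu_k=w_{1,k}\,d\sigma_1$, $k=1,\ldots,r$.
\end{definition}

We impose no sign condition on $\mu_2,\ldots,\mu_r$. Unlike~\cite{KNik}, we also allow the arcs to cover $\bbT$.

Let $J_j$ be the set of $\theta\in I_j$ at which the integrals~\eqref{eq:weights} converge absolutely for all $k>j$. This is the whole of $I_j$, except possibly for endpoints that $\Gamma_j$ shares with $\Gamma_{j+1}$, and it carries $\sigma_j$. The weights $w_{j,k}$ are continuous on $J_j$ by dominated convergence. Indeed, the kernel is increasing in $\theta\in I_j$, so on any $[\theta',\theta'']\subseteq J_j$ it lies between its values at $\theta'$ and $\theta''$.

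\begin{theorem}[Kozhan~\cite{KNik}]\label{thm:main}
Let $\bm{\mu}=\calN(\sigma_1,\ldots,\sigma_r)$. Suppose that $n_1\ge\ldots\ge n_r$ are all odd or all even. Then $\bm{\mu}$ is AT on $J_1$ at $\bm{n}$, and $\bm{n}$ is $\phi$-normal for $\bm{\mu}$.
\end{theorem}
\begin{proof}
Let $N=|\bm{n}|$ and $f=\sum_{j=1}^rp_jw_{1,j}$, with $p_j\in\calT_{n_j}$ not all zero. By Theorem~\ref{thm:AT}, it suffices to show that $f$ has fewer than $N$ zeros in $J_1$. We use induction on $r$.

If $p_j=0$ for all $j\ge2$, which includes the case $r=1$, then $f=p_1$ and (T2) applies. Otherwise put $M=N-n_1$ and
\[
 g=\sum_{j=2}^rp_jw_{2,j}.
\]
By the induction hypothesis for $\calN(\sigma_2,\ldots,\sigma_r)$, the form $g$ has fewer than $M$ zeros in $J_2$. Lemma~\ref{lem:sign} gives $q\in\calT_M$ such that $qg\ge0$ on $J_2$, with finitely many zeros. Each $n_1-n_j$ is even and nonnegative, so by (T3)
\begin{equation}\label{eq:degree}
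 qp_j\in\calT_{M+n_j-1}\subseteq\calT_{N-1},\qquad j=1,\ldots,r.
\end{equation}

Suppose that $f$ vanishes at $N$ points $\theta_1<\ldots<\theta_N$ of $J_1$, and take $Q$ and $c_k$ from Lemma~\ref{lem:cot}. The integrals $w_{1,2}(\theta_k)$ converge, so $\sigma_2$ has no mass at the zeros of $Q$. Apply the first identity of~\eqref{eq:cot} to $qp_1$, and the second to $qp_2,\ldots,qp_r$:
\begin{equation}\label{eq:key}
\begin{aligned}
 0=\sum_{k=1}^Nc_k\,(qf)(\theta_k)
 &=\sum_{j=2}^r\int\Big(\sum_{k=1}^Nc_k\,(qp_j)(\theta_k)\cot\frac{t-\theta_k}{2}\Big)w_{2,j}(t)\,d\sigma_2(t)\\
 &=\int\frac{q(t)g(t)}{Q(t)}\,d\sigma_2(t).
\end{aligned}
\end{equation}
Since $\Gamma_1$ does not meet $\mathring{\Gamma}_2$, the function $Q$ has no zeros in $\mathring{I}_2$. The last integrand therefore has one sign and finitely many zeros. As $\sigma_2\in\calM(I_2)$, the integral is nonzero, which is a contradiction.
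\end{proof}

\begin{remark}
The interval $J_1$ is all of $I_1$ whenever the weights extend continuously to $I_1$, as the AT property on the closed arc presupposes. To see this, apply the theorem to $\calN(\sigma_2,\ldots,\sigma_r)$ at $(1,\ldots,1)$. Each $w_{2,k}$ has finitely many zeros, and hence has one sign near a common endpoint of $\Gamma_1$ and $\Gamma_2$. By monotone convergence, if that endpoint is not in $J_1$, then some $w_{1,k}$ is unbounded near it.
\end{remark}

\begin{remark}
The parity assumption cannot be dropped from Theorem~\ref{thm:main}. Let $\sigma_1$ and $\sigma_2$ be the Lebesgue measures on $[-1,1]$ and $[\pi-1,\pi+1]$, and let $\bm{n}=(2,1)$. The weight $w_{1,2}(\theta)=\int_{-1}^1\tan\frac{\theta-s}{2}\,ds$ is odd. Every form $a\sin\frac\theta2+b\,w_{1,2}(\theta)$ is therefore orthogonal to $1$ and $\cos\theta$ in $L^2(\sigma_1)$. For some $(a,b)\ne(0,0)$ it is also orthogonal to $\sin\theta$, and hence to $\calT_3$. So the pairing~\eqref{eq:pairing} is degenerate, and $(2,1)$ is not $\phi$-normal. Note that $\mu_2$ changes sign in this example.
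\end{remark}

\subsection{Nikishin systems with $r=2$: normality of all indices of one parity}\label{ss:r=2}
\hfill\\

For two measures one can exchange the roles of $\mu_1$ and $\mu_2$ by inverting the Carath\'eodory function. This idea is taken from~\cite{KNik}, and from~\cite{DriSta94} on the real line.

It rests on the Herglotz representation~\cite[Sect.~1.3]{OPUC1}. If $G$ is analytic in $\bbD$ with $\re G>0$ and $G(0)=1$, then $G=F_\tau$ for a unique probability measure $\tau$ on $\bbT$. This measure is the weak limit of $\re G(\rho e^{i\theta})\frac{d\theta}{2\pi}$ as $\rho\uparrow1$. In particular, $\tau$ has no mass on an open arc across which $G$ continues analytically with imaginary values.

\begin{theorem}[Kozhan~\cite{KNik}]
Let $\bm{\mu}=\calN(\sigma_1,\sigma_2)$, and suppose that $w_{1,2}=iF_{\sigma_2}$ has no zeros in $J_1$. Then every $(n_1,n_2)$ with $n_1\equiv n_2\pmod2$ is $\phi$-normal for $\bm{\mu}$.
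\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} we may assume that $n_1<n_2$. Rescale $\sigma_2$ to be a probability measure, and write $1/F_{\sigma_2}=F_\tau$ in $\bbD$. Then $\tau$ has no mass on $\mathring{\Gamma}_1$, so it lives on the complementary closed arc. Its support is infinite. Otherwise $F_{\sigma_2}=1/F_\tau$ would be rational and imaginary on $\bbT$ away from its poles, and $\sigma_2$ would have finite support.

We have $iF_\tau=-1/w_{1,2}$ on $\mathring{I}_1$. By monotone convergence, this extends to any endpoint that lies in $J_1$, with an absolutely convergent integral on the left. Also $\mu_2\in\calM(I_1)$, because $w_{1,2}$ has one strict sign on $J_1$. Therefore $(\mu_2,-\mu_1)=\calN(\mu_2,\tau)$. Theorem~\ref{thm:main} for this system at $(n_2,n_1)$ gives the claim.
\end{proof}

\end{document}
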